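\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\smallskip}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Dominated balanced separators in graphs\\ excluding apex-forests as induced minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

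\begin{abstract}
A conjecture of Gartland and Lokshtanov states that if $H$ is planar, then every $H$-induced-minor-free graph has a balanced separator made of boundedly many closed neighborhoods. Czyżewska, Masařík, Pilipczuk, and Rzążewski recently proved it for a family of trees called heeled caterpillars, and asked about arbitrary trees.

We prove the conjecture for all trees and, more generally, for every graph $H$ each of whose components becomes a forest after deleting one vertex. We also show that all these graphs $H$ have the induced Erd\H{o}s--P\'osa property: every graph either contains $k$ pairwise anticomplete induced minor models of $H$, or has $\Oh_{H,k}(1)$ closed neighborhoods meeting all such models.
\end{abstract}

\tableofcontents

\section{Introduction}

By the Grid Minor Theorem of Robertson and Seymour~\cite{RS}, a graph that excludes a fixed planar minor can be split into small pieces by removing a bounded number of vertices. Nothing of this kind holds for \emph{induced minors}, which are obtained using only vertex deletions and edge contractions: a large clique has no small separator, and all its induced minors are cliques. A clique does, however, disappear when we remove one closed neighborhood. This suggests counting neighborhoods instead of vertices.

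Let $w\colon V(G)\to\mathbb{R}_{\geq0}$. A set $S$ is a \emph{balanced separator} of $(G,w)$ if no component of $G-S$ has weight more than $w(V(G))/2$. A class \emph{admits $\Oh(1)$-dominated balanced separators} if there is a constant $k$ such that for each of its graphs $G$ and each $w$, some set $X$ of at most $k$ vertices has $N[X]$ as a balanced separator.

\begin{conjecture}[Gartland--Lokshtanov~\cite{Gartland}]\label{conj:GL}
If $H$ is planar, then $H$-induced-minor-free graphs admit $\Oh(1)$-dominated balanced separators.
\end{conjecture}

\paragraph{Known cases.}
Conjecture~\ref{conj:GL} is known for paths~\cite{Bacso}, cycles~\cite{CPPT}, $K_{2,q}$ and $K_5$ minus an edge~\cite{DMS}, fans and wheels~\cite{CGKM}, windmills~\cite{MRS}, and disjoint unions of cycles or of thetas~\cite{CMPRR}. Most recently, Czyżewska, Masařík, Pilipczuk, and Rzążewski~\cite{CMPR} proved it for \emph{heeled caterpillars}, the subdivisions of caterpillars in which every leaf has been given two new pendant neighbors. They left the case of general trees as an open problem. All graphs on this list have pathwidth bounded by an absolute constant.

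\paragraph{Excluding a forest.}
Two weaker statements are known for an arbitrary forest $H$. A theorem of Nguyen, Scott, and Seymour~\cite{NSS} yields balanced separators covered by boundedly many balls, but the radius of these balls depends on $H$. Hickingbotham and Joret~\cite{HJ} treat host graphs that also exclude a star $K_{1,t}$ as an induced subgraph. They bound the tree-independence number of such graphs, even when $H$ is an \emph{apex-forest}, that is, when $H-z$ is a forest for some vertex $z$.

\subsection*{Our results}

\paragraph{Dominated balanced separators.}
We obtain radius one with no additional assumption on the host graph, and we allow one apex in every component of $H$.

\begin{theorem}\label{thm:dbs}
If every component of $H$ is an apex-forest, then $H$-induced-minor-free graphs admit $\Oh(1)$-dominated balanced separators.
\end{theorem}

This answers the question of~\cite{CMPR} about trees. It also covers all the cases listed above except wheels and $K_5$ minus an edge. Our constants are of tower type, so the earlier results remain quantitatively better where they apply.

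It is shown in~\cite{CMPR} that \textsc{Maximum Independent Set} and \textsc{3-Coloring} are \textsf{NP}-hard when any one of four specific $16$-vertex trees is excluded as an induced minor. By Theorem~\ref{thm:dbs}, this hardness coexists with dominated balanced separators for \emph{every} tree that contains one of the four as an induced minor.

Two further consequences come from known implications. Dallard, Gollin, and Munaro~\cite{DGM} proved that in a hereditary class with $\Oh(1)$-dominated balanced separators, $K_h$-minor-free graphs have treewidth $\Oh(h\log h)$; this now applies to all classes in Theorem~\ref{thm:dbs}. Also, a graph that has a balanced separator of independence number at most $d$ for every weight function has tree-independence number at most $5d$~\cite[Lemma~7.1]{CHLS}. In a $K_{1,t}$-free graph, $N[X]$ has independence number at most $t|X|$. Hence the theorem of Hickingbotham and Joret extends to disjoint unions of apex-forests.

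\paragraph{Brambles.}
Our proof does not use weights. A \emph{strong bramble}~\cite{CHMW} is a family of pairwise intersecting connected vertex sets. We call it \emph{$k$-dominated} if there is a set $X$ of at most $k$ vertices such that $N[X]$ meets all its members.

\begin{theorem}\label{thm:bramble}
If every component of $H$ is an apex-forest, then there is $k_H$ such that every strong bramble in an $H$-induced-minor-free graph is $k_H$-dominated.
\end{theorem}

Theorem~\ref{thm:dbs} is the special case in which the bramble consists of all connected sets of weight more than $w(V(G))/2$.

\paragraph{The induced Erd\H{o}s--P\'osa property.}
Let $kH$ be the disjoint union of $k$ copies of $H$. Strengthening a conjecture of Ahn, Gollin, Huynh, and Kwon~\cite{AGHK}, the authors of~\cite{CMPRR} conjectured the following statement for all planar $H$, and proved it for cycles and thetas with $|X|=\Oh_H(k\log k)$. The variant concerning anticomplete \emph{minor} models is a theorem of Chudnovsky, Reinald, and Thomass\'e~\cite{CRT}.

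\begin{theorem}\label{thm:EP}
Suppose that every component of $H$ is an apex-forest, and let $k\geq1$. There is $\beta=\beta(H,k)$ such that every $kH$-induced-minor-free graph $G$ has a set $X$ of at most $\beta$ vertices for which $G-N[X]$ is $H$-induced-minor-free.
\end{theorem}

\paragraph{The approach.}
From~\cite[Section~6]{CMPR} we take the \emph{cost} of a set, which counts the neighborhoods needed to cut it off from the heavy component, and the idea of growing a connected set until it has a prescribed cost. We build a model of a tree leaf by leaf. The difficulty is that a new branch set may dominate all the exits of an old one. To cope with this, we keep many optional extensions of each branch set, called \emph{arms}. Arms of the same branch set may overlap, but each has a private set of exits, called its \emph{port}. (Private reserves of vertices, measured by a subadditive function, also appear in~\cite{LPSS}.) The main new step shows that a new leaf can be given many ports while only boundedly many old ports are lost.

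The apices are then cut out of a second tree that connects the ports. That tree is built from shortest paths with guarded ends, a technique we borrow from~\cite{HJpaths,CMPRR}.

\paragraph{Organization.}
Section~\ref{sec:prelims} sets up the cost function. Section~\ref{sec:tree} states the key lemma and uses it to construct trees, and Section~\ref{sec:key} proves it. We prove Theorem~\ref{thm:bramble} in Section~\ref{sec:apex} and Theorem~\ref{thm:EP} in Section~\ref{sec:EP}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and $[r]=\{1,\dots,r\}$. For $X\subseteq V(G)$, the set $N[X]$ consists of $X$ and all neighbors of its vertices in $G$, and $N(X)=N[X]\setminus X$. A set is \emph{connected} if it is nonempty and induces a connected subgraph. Sets $X,Y$ are \emph{anticomplete} if $X\cap N[Y]=\emptyset$. An \emph{induced minor model} of $H$ in $G$ is a family $(M_v)_{v\in V(H)}$ of disjoint connected \emph{branch sets} such that, for distinct $u,v$, an edge joins $M_u$ to $M_v$ exactly when $uv\in E(H)$. Given sets $J_1,\dots,J_r$, we write $J$ for their union and $J_{-a}$ for $\bigcup_{b\neq a}J_b$.

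\paragraph{Heavy components.}
Until the end of Section~\ref{sec:apex}, we fix a graph $G$ and a strong bramble $\cB$ in $G$. A set is \emph{heavy} if it contains a member of $\cB$. Any two heavy sets intersect. For $A,X\subseteq V(G)$, let $D_A(X)$ be the vertex set of the unique heavy component of $G[A\setminus N[X]]$, or $\emptyset$ if there is none. We will often use the following observation without comment:
\[
\text{every connected heavy subset of $A\setminus N[X]$ is contained in $D_A(X)$.}
\]
In particular, $D_A(X)$ can only grow when $A$ grows, and can only shrink when $X$ grows.

\paragraph{Costs.}
Let $A\subseteq\Omega\subseteq V(G)$. For $X,Z\subseteq\Omega$, put
\[
\cost_A(Z\mid X)=\min\bigl\{|Y| : Y\subseteq\Omega,\ D_A(X\cup Y)\cap N[Z]=\emptyset\bigr\}.
\]
The choice $Y=\Omega$ is always feasible, and a set attaining the minimum is a \emph{witness}. We write $\cost_A(Z)$ when $X=\emptyset$. The set $\Omega$ will be clear from the context, and we drop the subscript $A$ when it is fixed. For $A=\Omega=V(G)$, this is the quantity $\cost_X(N[Z])$ of~\cite{CMPR}, and the next lemma adapts properties used there.

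\begin{lemma}\label{lem:cost}
Let $X,Y,Z,Z'\subseteq\Omega$.
\begin{enumerate}[(a)]
\item The value $\cost_A(Z\mid X)$ is nondecreasing in $A$ and $Z$, nonincreasing in $X$, and at most $|Z\setminus X|$.
\item We have $\cost(Z\cup Z'\mid X)\leq\cost(Z\mid X)+\cost(Z'\mid X\cup Z)$. In particular, $\cost(\cdot\mid X)$ is subadditive, and $\cost(Z'\mid X\cup Z)\geq\cost(Z'\mid X)-\cost(Z\mid X)$.
\item If $Y$ is a witness for $\cost(Z\mid X)$, then $\cost(Y'\mid X)=|Y'|$ for every $Y'\subseteq Y$.
\item If $|Y|<\cost(Z\mid X)$ and $D(X\cup Z\cup Y)\neq\emptyset$, then some vertex of $N(Z)\cap D(X\cup Y)$ has a neighbor in $D(X\cup Z\cup Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the definition, the last bound by taking $Y=Z\setminus X$.

For (b), let $Y_1,Y_2$ be witnesses for the two terms on the right. The set $D(X\cup Y_1\cup Y_2)$ avoids $N[Z]$. Hence it is contained in $D(X\cup Z\cup Y_2)$, and so it avoids $N[Z']$ too. The two consequences follow using (a).

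For (c), we have $\cost(Z\mid X\cup Y')\leq|Y\setminus Y'|$, so (b) gives $|Y|\leq\cost(Y'\mid X)+|Y\setminus Y'|$. Thus $\cost(Y'\mid X)\geq|Y'|$, and (a) gives equality.

For (d), the connected set $D(X\cup Y)$ meets $N[Z]$, so it properly contains $D'=D(X\cup Z\cup Y)$. Some $z\in D(X\cup Y)\setminus D'$ therefore has a neighbor in $D'$. Since $D'$ is a component, $z\in N[Z]$. Since $D'$ avoids $N[Z]$, we have $z\notin Z$.
\end{proof}

By (a) and (b), adding one vertex to $Z$ raises $\cost(Z\mid X)$ by $0$ or $1$. So when a set is built vertex by vertex, its cost takes every intermediate value.

Call $A$ \emph{$K$-resilient} if $D_A(Y)\neq\emptyset$ for all $Y\subseteq\Omega$ with $|Y|\leq K$.

\begin{lemma}\label{lem:res}
Let $A$ be $K$-resilient and let $X,Z,Z'\subseteq\Omega$.
\begin{enumerate}[(a)]
\item If $\cost(X)\leq K$, then $D(X)\neq\emptyset$.
\item Let $E\subseteq A$ be connected and heavy, let $u\in E$, and let $m$ be an integer with $1\leq m\leq K-\cost(X)$. Then there is a connected set $Q$ with $u\in Q\subseteq E$ and $\cost(Q\mid X)=m$.
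\item If $3\,\cost(X\cup Z\cup Z')\leq K$ and $D(X)\cap N[Z]\cap N[Z']=\emptyset$, then
\[
\cost(Z\mid X)\leq\cost(Z\mid X\cup Z')+\cost(Z'\mid X\cup Z).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), a witness $Y$ for $\cost(X)$ satisfies $\emptyset\neq D(Y)\subseteq D(X)$.

For (b), if $Y\subseteq\Omega$ and $|Y|<m$, then $D(X\cup Y)$ is heavy by (a), so it meets $E$. Thus $\cost(E\mid X)\geq m$. Order $E$, starting with $u$, so that all prefixes are connected, and take a prefix of cost $m$.

For (c), let $Y$ be the union of witnesses for the two terms on the right, and suppose that $|Y|<\cost(Z\mid X)$. As $|Y|\leq2\,\cost(X\cup Z\cup Z')$, the set $D'=D(X\cup Z\cup Z'\cup Y)$ is nonempty by (a). Lemma~\ref{lem:cost}(d), applied to $Z\cup Z'$, gives a vertex $z\in N(Z\cup Z')\cap D(X\cup Y)$ with a neighbor in $D'$. By assumption, $z$ lies in exactly one of $N[Z]$ and $N[Z']$. If it lies in $N[Z]$, then the connected heavy set $D'\cup\{z\}$ is contained in $D(X\cup Z'\cup Y)$. But the latter set avoids $N[Z]$ by the choice of $Y$, a contradiction. The other case is symmetric.
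\end{proof}

\section{Growing a tree}\label{sec:tree}

A \emph{port system} consists of pairwise disjoint subsets of $V(G)$: a \emph{core} $C$ and a possibly empty family of \emph{ports} $(S_p)_{p\in\Pi}$. Its \emph{ground set} is $\Omega=C\cup\bigcup_{p\in\Pi}S_p$. The system is \emph{$K$-robust} if for every $Y\subseteq\Omega$ with $|Y|\leq K$,
\begin{itemize}
\item $D_C(Y)\neq\emptyset$, and
\item for every $p\in\Pi$, some vertex of $S_p\setminus N[Y]$ has a neighbor in $D_C(Y)$.
\end{itemize}
Robustness is preserved if we discard a port, even if some of its vertices are moved to the core. For $r\geq2$, define
\[
f(r)=32r^2\cdot10^{r+1}\qquad\text{and}\qquad g(r)=2^{r+1}rf(r)+r.
\]

The following lemma is the heart of the proof. Note that $g(r)$ does not depend on the number of ports.

\begin{lemma}\label{lem:key}
Let $r\geq2$, let $(C,(S_p)_{p\in\Pi})$ be a $g(r)$-robust port system, and let $x\in D_C(\emptyset)$. Then there are a set $I\subseteq\Pi$ with $|I|\leq g(r)$ and connected subsets $J_1,\dots,J_r$ of $A=C\cup\bigcup_{p\in I}S_p$, all containing $x$, such that the following port system is $r$-robust:
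\begin{itemize}
\item its core is $A\setminus N[J]$;
\item its old ports are $S_p\setminus N[J]$, for $p\in\Pi\setminus I$;
\item its new ports are $(A\cap N(J_a))\setminus N[J_{-a}]$, for $a\in[r]$.
\end{itemize}
\end{lemma}

The listed sets are pairwise disjoint. Let $\Omega'$ be their union. Directly from their definition, and because $x\in J_{-a}$ for every $a$, we have
\begin{equation}\label{eq:ground}
\Omega'\cap J=\emptyset,\qquad \Omega'\cap N[x]=\emptyset,\qquad\text{and}\qquad \Omega'\cap N(J_a)\text{ is the $a$-th new port.}
\end{equation}

We first show how Lemma~\ref{lem:key} produces trees. An \emph{$r$-extendable model} of a tree $T$ consists of an induced minor model $(M_v)_{v\in V(T)}$, an $r$-robust port system $(C,(S_p)_{p\in\Pi})$ with ground set $\Omega$, and, for every $p\in\Pi$, an \emph{owner} $o(p)\in V(T)$ and an \emph{arm} $J_p\subseteq V(G)$, such that:
\begin{enumerate}[label=(E\arabic*)]
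\item every $M_v$ is anticomplete to $\Omega$;
\item $J_p\cap\Omega=\emptyset$ and $N(J_p)\cap\Omega=S_p$ for every $p\in\Pi$;
\item every set $M_{o(p)}\cup J_p$ is connected, and the enlarged sets $M_v^+=M_v\cup\bigcup_{o(p)=v}J_p$ also form an induced minor model of $T$;
\item every vertex of $T$ owns at least $r$ ports.
\end{enumerate}
By (E3), we may add any collection of arms to the branch sets of their owners and still have an induced minor model of $T$.

\begin{lemma}\label{lem:tree}
For all $t\geq1$ and $r\geq2$ there is $\kappa(t,r)$ such that if $\cB$ is not $\kappa(t,r)$-dominated, then every $t$-vertex tree $T$ has an $r$-extendable model.
\end{lemma}
\begin{proof}[Proof, assuming Lemma~\ref{lem:key}]
Put $r'=g(r)+r+1$, and define $\kappa(1,r)=g(r)$ and $\kappa(t,r)=\kappa(t-1,r')$. We use induction on $t$.

If $t=1$, the system with core $V(G)$ and no ports is $g(r)$-robust. Apply Lemma~\ref{lem:key} to any $x\in D_{V(G)}(\emptyset)$. By~\eqref{eq:ground}, the branch set $\{x\}$, the arms $J_1,\dots,J_r$, and the resulting port system form the required model.

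Let $t\geq2$, let $\ell$ be a leaf of $T$, and let $v$ be its neighbor. Take an $r'$-extendable model of $T-\ell$. Choose $q\in\Pi$ with $o(q)=v$, and a vertex $x\in S_q$ with a neighbor in $D_C(\emptyset)$. The system with core $C\cup\{x\}$ and ports $(S_p)_{p\neq q}$ is $g(r)$-robust, and $x\in D_{C\cup\{x\}}(\emptyset)$. Applying Lemma~\ref{lem:key} to it, we get sets $I$ and $A$, connected sets $J'_1,\dots,J'_r\subseteq A$, and an $r$-robust system with ground set $\Omega'\subseteq\Omega\setminus S_q$.

Add $J_q$ to $M_v$, and put $M_\ell=\{x\}$. The old ports keep their owners and arms. The new ports are owned by $\ell$ and have arms $J'_1,\dots,J'_r$.

The set $\Omega'$ avoids $S_q$, so it is anticomplete to $J_q$. With~\eqref{eq:ground}, this gives (E1). Condition (E2) holds for the new ports by~\eqref{eq:ground}, and for the old ports because each of them equals $S_p\cap\Omega'$. For (E3), the branch set and the enlarged set of each $u\neq\ell$ still consist of the original $M_u$ and some of its original arms. The branch set and the enlarged set of $\ell$ are connected, contain $x$, and lie in $A=C\cup\{x\}\cup\bigcup_{p\in I}S_p$. The set $A$ is anticomplete to all original branch sets and to all $J_p$ with $p\notin I\cup\{q\}$. It is disjoint from $J_q$, and $x$ has a neighbor in $J_q$. Thus, in both models, $\ell$ is adjacent to $v$ only. Finally, at most $g(r)+1$ ports were lost, so (E4) holds.
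\end{proof}

Lemma~\ref{lem:tree} already implies Theorem~\ref{thm:bramble} for trees.

\section{Creating new ports}\label{sec:key}

We now prove Lemma~\ref{lem:key}. We first construct arms without regard to the old ports, and then show how to protect most of those ports.

\subsection{Arms that do not block each other}

Let $A\subseteq\Omega$. An \emph{$r$-bouquet at $x$ with respect to $A$} is a sequence $J_1,\dots,J_r$ of connected subsets of $\Omega$, all containing $x$, such that
\[
\cost_A(J_a\mid J_{-a})>r\qquad\text{for every }a\in[r].
\]
By Lemma~\ref{lem:cost}(a), it remains an $r$-bouquet when $A$ is enlarged within $\Omega$.

\begin{lemma}\label{lem:bouquet}
Let $r\geq2$, let $A\subseteq\Omega$ be $3f(r)$-resilient, and let $x\in D_A(\emptyset)$. Then there is an $r$-bouquet $J_1,\dots,J_r$ at $x$ with respect to $A$ such that $\cost_A(J)\leq f(r)$ and $|J\setminus A|\leq f(r)$.
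\end{lemma}

\paragraph{Intuition.}
We construct sets $U_1,\dots,U_r$ of rapidly decreasing cost, each placed beyond the witnesses of the previous ones. If many vertices of some witness are close to the corresponding $U_i$, then short paths to these vertices give the bouquet. Otherwise, the neighborhoods of the sets $U_i$ are essentially disjoint, and by Lemma~\ref{lem:res}(c) these sets cannot block one another.

\begin{proof}[Proof of Lemma~\ref{lem:bouquet}]
Put $s=16r^2$ and $m_i=10^{r+1-i}s$ for $0\leq i\leq r$. Then $f(r)=2m_0$, $m_i\geq10s$, and $\sum_{j>i}m_j\leq m_i/9$.

\step{Step 1: The construction.}
By Lemma~\ref{lem:res}(b), there is a connected set $P\subseteq A$ with $x\in P$ and $\cost(P)=m_0$. We construct sets $P=X_0\subseteq X_1\subseteq\dots\subseteq X_r$ and $Y_1,\dots,Y_r$ in $\Omega$ satisfying
\begin{equation}\label{eq:increments}
\cost(X_i\mid X_{i-1})\leq4m_i\qquad\text{and}\qquad|Y_i|=m_i.
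\end{equation}
By Lemma~\ref{lem:cost}(b), this implies $\cost(X_i)\leq\frac32m_0$. Every set whose heavy component we use in this step has cost at most $3f(r)$, so that component exists by Lemma~\ref{lem:res}(a).

In round $i\in[r]$, let $W_i=X_{i-1}\cup Y_1\cup\dots\cup Y_{i-1}$, and let $Y$ be a witness for $\cost(W_i\mid P)$. By~\eqref{eq:increments}, $|Y|\leq5m_0/9<\cost(P)$. Lemma~\ref{lem:cost}(d) gives a vertex $v_i\in N(P)\cap A$ with a neighbor in $D(P\cup Y)\subseteq D(W_i)$. By Lemma~\ref{lem:res}(b), this neighbor belongs to a connected set $Q_i$ with
\[
Q_i\subseteq D(W_i)\qquad\text{and}\qquad\cost(Q_i\mid X_{i-1}\cup\{v_i\})=m_i.
\]
Put $R_i=X_{i-1}\cup\{v_i\}\cup Q_i$. By Lemma~\ref{lem:cost}(d), for every $Y'\subseteq\Omega$ with $|Y'|<m_i$, some vertex of $N(Q_i)\cap D(X_{i-1})$ has a neighbor in $D(R_i\cup Y')$. Thus $\cost(N(Q_i)\cap D(X_{i-1})\mid R_i)\geq m_i$, and we can choose
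\[
U_i\subseteq N(Q_i)\cap D(X_{i-1})\qquad\text{with}\qquad\cost(U_i\mid R_i)=m_i.
\]
Let $Y_i$ be a witness for $\cost(U_i\mid R_i)$, and let $Z_i$ be the set of vertices of $Y_i$ at distance at most $4$ from $Q_i$ in $G[\Omega]$. Finally, put $X_i=R_i\cup U_i\cup Z_i$. By Lemma~\ref{lem:cost}(b), $\cost(X_i\mid X_{i-1})\leq1+m_i+m_i+|Z_i|\leq4m_i$, so~\eqref{eq:increments} holds.

Write $P_i=P\cup\{v_i\}\cup Q_i$. This is a connected subset of $A\cap R_i$ containing $x$.

\step{Step 2: Many witness vertices are close.}
Suppose that $|Z_i|\geq s$ for some $i$. Choose $8r$ disjoint subsets of $Z_i$, each of size $2r$. Adding the internal vertices of shortest paths to $Q_i$ in $G[\Omega]$, extend them to sets $L_1,\dots,L_{8r}\subseteq\Omega$ such that $|L_a|\leq8r$ and $Q_i\cup L_a$ is connected for each $a$. By Lemma~\ref{lem:cost}(c),
\[
\cost(L_1\cup\dots\cup L_{8r}\mid R_i)\geq16r^2.
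\]
As long as possible, discard a set $L_a$ with $\cost(L_a\mid R_i\cup L')\leq r$, where $L'$ is the union of the other sets not yet discarded. By Lemma~\ref{lem:cost}(b), each such move lowers the cost of the union, relative to $R_i$, by at most $r$. At the end this cost is at least $16r^2-8r^2=8r^2$. Since $|L_a|\leq8r$, at least $r$ sets remain; say that $L_1,\dots,L_r$ are among them.

Put $J_a=P_i\cup L_a$ for $a\in[r]$. As $P_i\subseteq R_i$ and no further set can be discarded, $\cost(J_a\mid J_{-a})>r$. Moreover, $|J\setminus A|\leq8r^2$ and $\cost(J)\leq\frac32m_0+8r^2\leq f(r)$, as required.

\step{Step 3: Few witness vertices are close.}
Now suppose that $|Z_i|<s$ for all $i$, and put $J_i=P_i\cup U_i$. These sets are connected, contain $x$, and lie in $A\cap X_r$. It remains to show that $\cost(J_i\mid J_{-i})>r$. Fix $i$, and let
\[
X=R_i\cup Z_i\cup\{v_j:j>i\}\qquad\text{and}\qquad B=\bigcup_{j>i}(Q_j\cup U_j).
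\]
Then $J_{-i}\subseteq X\cup B$ and $X\cup U_i\cup B\subseteq X_r$.

\begin{claim}\label{clm:far}
$D(X)\cap N[U_i]\cap N[B]=\emptyset$.
\end{claim}
\begin{claimproof}
Suppose that $z$ lies in this intersection, and let $b\in B\cap N[z]$. Both $z$ and $b$ belong to $A\setminus N[R_i\cup Z_i]$, because $z\in D(X)$ and $B\subseteq D(X_i)$.

Let $E=D(R_i\cup Y_i)$. For $j>i$ we have $Q_j\subseteq D(W_j)\subseteq E$, and hence $B\subseteq N[E]$. On the other hand, $z\notin E$, since $E$ avoids $N[U_i]$. Put $z'=z$ if $b\in E$, and $z'=b$ otherwise. In both cases $z'\in N(E)\cap N[z]$.

As $E$ is a component of $G[A\setminus N[R_i\cup Y_i]]$ and $z'\in A\setminus N[R_i\cup Z_i]$, there is $y\in Y_i\setminus Z_i$ with $z'\in N[y]$. Passing through $z'$, $z$, and $U_i$, we get a walk of length at most $4$ from $y$ to $Q_i$ in $G[\Omega]$. This contradicts $y\notin Z_i$.
\end{claimproof}

By Lemma~\ref{lem:cost}(b), $\cost(U_i\mid X)\geq m_i-s-r$. Since $X_i\subseteq X\cup U_i$, we get from~\eqref{eq:increments} that $\cost(B\mid X\cup U_i)\leq\cost(X_r\mid X_i)\leq4m_i/9$. Claim~\ref{clm:far} and Lemma~\ref{lem:res}(c) now yield
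\[
\cost(J_i\mid J_{-i})\geq\cost(U_i\mid X\cup B)\geq\tfrac59m_i-s-r\geq4s-r>r.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

A bouquet that is cheap with respect to the core may still dominate many old ports. When it damages some port, we keep just enough of it to form one arm that takes over that port. We then add the port to the core and try again. After $r$ failures, the arms we kept form a bouquet themselves.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Write $f=f(r)$ and $g=g(r)$, and let $\Omega$ be the ground set of the given system. All witnesses are taken in $\Omega$. For $I\subseteq\Pi$, put $A_I=C\cup\bigcup_{p\in I}S_p$ and $\cost_I=\cost_{A_I}$. Each $A_I$ is $g$-resilient and satisfies $x\in D_{A_I}(\emptyset)$, so Lemma~\ref{lem:bouquet} applies to it. For $Z\subseteq\Omega$, let
\[
\varphi(Z)=\max\{\cost_I(Z): I\subseteq\Pi,\ |I|\leq1\}.
\]
The function $\varphi$ is monotone, subadditive, and at most $1$ on single vertices.

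\step{Step 1: A bouquet that is cheap for every port.}
We find a set $I\subseteq\Pi$ and an $r$-bouquet $J_1,\dots,J_r$ at $x$ with respect to $A_I$ such that
\begin{equation}\label{eq:goal}
|I|\leq r,\qquad|J\setminus A_I|\leq rf,\qquad\text{and}\qquad\varphi(J)\leq g-r.
\end{equation}
Let $\mu_a=2^arf$, so that $2\mu_r=g-r$. Start with $I_0=\emptyset$. In round $a\in[r]$, apply Lemma~\ref{lem:bouquet} to $A_{I_{a-1}}$, and let $F_a$ be the union of the resulting bouquet. If $\varphi(F_a)<\mu_a$, then this bouquet and $I=I_{a-1}$ satisfy~\eqref{eq:goal}, and we stop.

Otherwise, since $F_a$ is connected and contains $x$, we can grow a connected set $J_a$ with $x\in J_a\subseteq F_a$ and $\varphi(J_a)=\mu_a$. We have $\cost_\emptyset(J_a)\leq\cost_{I_{a-1}}(F_a)\leq f<\mu_a$. Hence there is $p_a\in\Pi$ with $\cost_{\{p_a\}}(J_a)=\mu_a$. Put $I_a=I_{a-1}\cup\{p_a\}$ and continue.

Suppose that we never stop, and let $I=I_r$. Fix $a\in[r]$. For $b<a$, we have $\cost_{\{p_a\}}(J_b)\leq\varphi(J_b)=\mu_b$. For $b>a$, we have $p_a\in I_{b-1}$, so $\cost_{\{p_a\}}(J_b)\leq\cost_{I_{b-1}}(F_b)\leq f$. By Lemma~\ref{lem:cost}(a) and (b),
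\[
\cost_I(J_a\mid J_{-a})\geq\cost_{\{p_a\}}(J_a\mid J_{-a})\geq\mu_a-\sum_{b<a}\mu_b-rf=rf>r.
\]
Thus $J_1,\dots,J_r$ is an $r$-bouquet. Each $J_a$ has at most $f$ vertices outside $A_I$, and $\varphi(J)\leq\sum_a\mu_a\leq2\mu_r$. This proves~\eqref{eq:goal}.

\step{Step 2: Robustness.}
Add to $I$ the indices of all ports that meet $J$, and put $A=A_I$. Now $|I|\leq r+rf\leq g$ and $J\subseteq A$, and $J_1,\dots,J_r$ is an $r$-bouquet with respect to $A$. Let $Y\subseteq\Omega$ with $|Y|\leq r$. The heavy component of the new core after deleting $N[Y]$ is $D'=D_A(J\cup Y)$. As $\cost_\emptyset(J\cup Y)\leq\varphi(J)+r\leq g$, Lemma~\ref{lem:res}(a) gives $\emptyset\neq D_C(J\cup Y)\subseteq D'$.

Consider an old port, with index $p\in\Pi\setminus I$, and let $Y_p$ be a witness for $\cost_{\{p\}}(J)$. Then $|Y\cup Y_p|\leq g$, so some $z\in S_p\setminus N[Y\cup Y_p]$ has a neighbor in $D_C(Y\cup Y_p)$. The set $\{z\}\cup D_C(Y\cup Y_p)$ is connected and heavy, and lies in $A_{\{p\}}\setminus N[Y_p]$. By the choice of $Y_p$, it avoids $N[J]$. Hence $z\in S_p\setminus N[J\cup Y]$, and $z$ has a neighbor in $D_C(Y\cup Y_p)\subseteq D'$.

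Finally, let $a\in[r]$. Since $|Y|<\cost_A(J_a\mid J_{-a})$, Lemma~\ref{lem:cost}(d) gives a vertex of $N(J_a)\cap D_A(J_{-a}\cup Y)$ with a neighbor in $D'$. This vertex lies in the $a$-th new port and outside $N[Y]$.
\end{proof}

\section{Adding the apices}\label{sec:apex}

A single apex could be modeled by the heavy component of the core. To model several, we need to cut that component into anticomplete pieces, each reaching many ports.

\subsection{Connecting the ports}

The next lemma uses the shortest-path technique of~\cite{HJpaths,CMPRR}. A tree is \emph{subcubic} if its maximum degree is at most~$3$.

\begin{lemma}\label{lem:frame}
Let $n\geq1$ and let $(C,(S_p)_{p\in[n]})$ be a $5n$-robust port system with ground set $\Omega$. Let $G^*$ be obtained from $G[\Omega]$ by adding, for each $p$, a vertex $b_p$ with neighborhood $S_p$. Then $G^*$ has a subcubic subtree $F$, not necessarily induced, which contains $b_1,\dots,b_n$, and in which any two vertices adjacent in $G^*$ are at distance at most $3$.
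\end{lemma}
\begin{proof}
Adjacency in this proof refers to $G^*$. Renumbering the ports as we go, we construct for $i\in[n]$ a subtree $F_i$ and a set $Y_i\subseteq\Omega$ with $|Y_i|\leq5i$. With $W_i=(C\cup S_i\cup\dots\cup S_n)\setminus N[Y_i]$, they will satisfy:
\begin{enumerate}[label=(F\arabic*)]
\item $F_i$ is subcubic, contains $b_1,\dots,b_i$, and has all its other vertices in $C\cup S_1\cup\dots\cup S_i$;
\item any two vertices of $F_i$ that are adjacent in $G^*$ are at distance at most $3$ in $F_i$;
\item for $v\in W_i\setminus V(F_i)$, the neighbors of $v$ in $V(F_i)$ have degree at most $2$ in $F_i$ and are pairwise at distance at most $2$ in $F_i$;
\item no vertex of $W_i\cap(S_{i+1}\cup\dots\cup S_n)$ has a neighbor in $V(F_i)$.
\end{enumerate}
Let $F_1$ be the single vertex $b_1$, and let $Y_1=\emptyset$. We will take $F=F_n$.

Let $i<n$. By robustness, both $S_i\cap W_i$ and $S_n\cap W_i$ contain a vertex with a neighbor in $D_C(Y_i)\subseteq W_i$. Hence there is a path from $\{b_{i+1},\dots,b_n\}$ to $V(F_i)$ with all internal vertices in $W_i$. Let $u_0u_1\cdots u_d$ be a shortest one, and renumber so that $u_0=b_{i+1}$. By (F1) and (F4), $d\geq3$. By minimality, $P=u_0\cdots u_{d-1}$ is an induced path disjoint from $F_i$, its only vertex with a neighbor in $V(F_i)$ is $u_{d-1}$, and its only vertex in $S_{i+1}\cup\dots\cup S_n$ is $u_1\in S_{i+1}$.

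Obtain $F_{i+1}$ by adding the path $u_0\cdots u_d$ to $F_i$, and put
\[
Y_{i+1}=Y_i\cup\bigl(\{u_1,u_2,u_{d-2},u_{d-1},u_d\}\cap\Omega\bigr).
\]
Applying (F3) to $u_{d-1}$, we see that (F1) and (F2) hold for $F_{i+1}$.

Let $v\in W_{i+1}\setminus V(F_{i+1})$, and note that $v\in W_i$. The vertex $v$ is adjacent to none of $u_1,u_2,u_{d-2},u_{d-1},u_d$. Indeed, these vertices lie in $Y_{i+1}$, except that $u_d$ may be some $b_j$ with $j\leq i$, in which case $v\notin S_j$.

If $v$ had a neighbor $u_h$ on $P$ and a neighbor in $V(F_i)$, then minimality would give $h\geq d-2$, which we have excluded. If all neighbors of $v$ in $V(F_{i+1})$ lie in $V(F_i)$, then (F3) is inherited, since only $u_d$ changed its degree. If they all lie on $P$, then their indices differ by at most $2$, as otherwise $v$ would give a shortcut. This proves (F3).

For (F4), let $v\in W_{i+1}\cap S_j$ with $j\geq i+2$. Then $v\notin V(F_{i+1})$, and $v$ has no neighbor in $V(F_i)\cup\{u_0,u_1,u_2\}$. A neighbor $u_h$ with $h\geq3$ would give the path $b_jvu_h\cdots u_d$, which is shorter than $d$.
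\end{proof}

\subsection{Two facts about trees}

Both facts are standard; we include the short proofs. For trees $T,R$ and a set $L\subseteq V(R)$, an \emph{$L$-rooted model} of $T$ in $R$ is a family $(R_u)_{u\in V(T)}$ of disjoint subtrees of $R$, each meeting $L$, such that an edge joins $R_u$ to $R_{u'}$ whenever $uu'\in E(T)$.

\begin{lemma}\label{lem:ramsey}
For every tree $T$ and integer $c\geq1$ there is a tree $R$ such that every partition of $V(R)$ into at most $c$ parts has a part $L$ for which $R$ contains an $L$-rooted model of $T$.
\end{lemma}
\begin{proof}
Let $t=|V(T)|$, and let $R(h)$ be the complete $t$-ary rooted tree with $h$ levels, with $R(0)$ empty. We show by induction on $h$ that if $h=h_1+\dots+h_c$ and $V(R(h))$ is partitioned into possibly empty sets $L_1,\dots,L_c$, then for some $j$ there is an $L_j$-rooted model of $R(h_j)$ in $R(h)$. If $h_j>0$, we also require that the subtree representing the root contains the root of $R(h)$. As $T$ is a subgraph of $R(t)$, the lemma then holds with $R=R(ct)$.

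If some $h_j$ is zero, there is nothing to prove. Otherwise, let the root belong to $L_j$, and apply induction, with $h_j$ decreased by one, to the $t$ subtrees below the root. If one of them yields an index other than $j$, extend its model to the root. If not, the root and the $t$ models together form a model of $R(h_j)$.
\end{proof}

\begin{lemma}\label{lem:helly}
Let $R$ be a tree and let $k\geq1$.
\begin{enumerate}[(a)]
\item A family of subtrees of $R$ either has $k$ disjoint members, or there are fewer than $k$ vertices that together meet all its members.
\item Given $k$ families, each consisting of $k$ disjoint subtrees of $R$, we can select one subtree from each so that the selected subtrees are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
Root $R$, and select a subtree whose top vertex $v$ is as deep as possible. Every other subtree under consideration that meets the selected one contains $v$. Discard all subtrees containing $v$ and repeat. In (a), the selected subtrees are disjoint and their top vertices meet all members. In (b), also discard the family of the selected subtree; every other family loses at most one member per round.
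\end{proof}

\subsection{Proof of Theorem~\ref{thm:bramble}}

\begin{proof}[Proof of Theorem~\ref{thm:bramble}]
Let $H_1,\dots,H_k$ be the components of $H$, and choose $z_i\in V(H_i)$ so that $H_i-z_i$ is a forest. Let $T$ be a tree with at least two vertices that contains each $H_i-z_i$ as a subgraph, and let $T'$ be a tree containing $k$ disjoint copies of $T$. Let $R$ be given by Lemma~\ref{lem:ramsey} for $T'$ and $c=30k$. Obtain $R^+$ from $R$ by attaching a new leaf $b_v$ to every $v\in V(R)$ and then subdividing every edge once. Put
\[
k_H=\kappa\bigl(|V(R^+)|,\,5|V(R)|\bigr).
\]
Assuming that $\cB$ is not $k_H$-dominated, we show that $H$ is an induced minor of $G$.

\step{Step 1: Two trees.}
By Lemma~\ref{lem:tree}, $R^+$ has a $5|V(R)|$-extendable model. For each $v\in V(R)$, keep one port owned by $b_v$ and add its arm to the branch set of $b_v$. Discard all other ports. Apply Lemma~\ref{lem:frame} to the remaining system to obtain $G^*$ and $F$, naming the added vertices $b_v$ accordingly. Let $G^+$ be the union of $R^+$ and $G^*$, glued at the vertices $b_v$. By (E1)--(E3), $G^+$ is an induced minor of $G$. It suffices to find $H$ in $G^+$.

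\step{Step 2: The apices.}
For a subtree $F'$ of $F$, let $L(F')=\{v\in V(R):b_v\in V(F')\}$. Call $F'$ \emph{rich} if $R$ contains an $L(F')$-rooted model of $T'$. Enlarge every rich subtree by all vertices within distance $2$ of it in $F$, and apply Lemma~\ref{lem:helly}(a) to the enlarged subtrees.

Suppose that fewer than $k$ vertices meet them all. A ball of radius $2$ in $F$ has at most $10$ vertices, so some set $Z$ with $|Z|\leq10(k-1)$ meets all rich subtrees. The single vertices of $Z$ and the at most $2|Z|+1$ components of $F-Z$ partition $F$ into at most $30k$ subtrees. By the choice of $R$, one of them is rich. But a single vertex is not rich, and neither is a subtree avoiding $Z$, a contradiction.

Hence there are rich subtrees $F^1,\dots,F^k$ at pairwise distance at least $5$ in $F$. By Lemma~\ref{lem:frame}, their vertex sets are pairwise anticomplete in $G^+$. We use $V(F^i)$ as the branch set of $z_i$.

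\step{Step 3: The forests.}
For each $i$, the tree $R$ contains $k$ models of $T$ that are $L(F^i)$-rooted and occupy disjoint subtrees. By Lemma~\ref{lem:helly}(b), we can choose one of them, $(R^i_u)_{u\in V(T)}$, for each $i$, so that the chosen models are disjoint.

For $u\in V(H_i-z_i)$, start the branch set of $u$ with the vertices of $R^i_u$ and the vertices subdividing its edges. For each edge $uu'$ of $H_i-z_i$, take the vertex subdividing the edge of $R$ between $R^i_u$ and $R^i_{u'}$, and add it to the branch set of one of $u,u'$. For each edge $uz_i$, choose $v\in V(R^i_u)\cap L(F^i)$ and add the vertex subdividing $vb_v$ to the branch set of $u$.

The branch sets are disjoint and connected, and all edges of $H$ are represented. In $G^+$, a vertex of $R$ is adjacent only to subdivision vertices. Each subdivision vertex we used has just two neighbors, and they lie either in one branch set or in the branch sets of two adjacent vertices of $H$. So there are no other adjacencies, and we have an induced minor model of $H$.
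\end{proof}

\section{The induced Erd\H{o}s--P\'osa property}\label{sec:EP}

Robertson and Seymour~\cite{RS} derived the Erd\H{o}s--P\'osa property of planar minors from bounded treewidth, and Choi and Wiederrecht~\cite{CW} gave an analogous argument for $K_{1,t}$-free graphs. We follow the same scheme, with brambles in place of tree decompositions.

\begin{lemma}\label{lem:EP}
For all connected apex-forests $H_1,\dots,H_n$ there is $\beta$ with the following property. If $G$ excludes the disjoint union of $H_1,\dots,H_n$ as an induced minor, then there are $i\in[n]$ and a set $X$ of at most $\beta$ vertices such that $G-N[X]$ is $H_i$-induced-minor-free.
\end{lemma}
\begin{proof}
We use induction on $n$; for $n=1$, take $\beta=0$. For $n\geq2$, let $\beta'$ be the constant for $H_2,\dots,H_n$, and let $d$ be the constant of Theorem~\ref{thm:bramble} for the disjoint union of $H_1,\dots,H_n$. Put $\gamma=nd+\beta'$ and $\beta=2\gamma$, and suppose that $G$ is a counterexample.

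By a \emph{copy} of $H_i$ we mean the union of the branch sets of an induced minor model of $H_i$; it is a connected set. Let $\cB_i$ consist of all connected sets $D$ for which there is a set $Y$ with $|Y|\leq\gamma$ such that $D$ contains every copy of $H_i$ in $G-N[Y]$. If $D,D'\in\cB_i$ are certified by $Y,Y'$, then $G-N[Y\cup Y']$ contains a copy of $H_i$, and this copy lies in $D\cap D'$. So $\cB_i$ is a strong bramble. By Theorem~\ref{thm:bramble}, there is a set $X$ with $|X|\leq nd$ such that $N[X]$ meets all members of $\cB_1\cup\dots\cup\cB_n$.

Some component $D$ of $G-N[X]$ contains a copy of $H_1$. Hence $G'=G-(N[X]\cup D)$ excludes the disjoint union of $H_2,\dots,H_n$. By induction, there are $i\geq2$ and $X'\subseteq V(G')$ with $|X'|\leq\beta'$ such that $N[X']$ meets all copies of $H_i$ in $G'$. Every copy of $H_i$ in $G-N[X\cup X']$ therefore lies in $D$. Thus $D\in\cB_i$, although $D$ avoids $N[X]$, a contradiction.
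\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EP}]
Apply Lemma~\ref{lem:EP} to the components of $kH$. The resulting graph $G-N[X]$ excludes a component of $H$ as an induced minor, and hence excludes $H$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Conjecture~\ref{conj:GL} remains open in general. Lemma~\ref{lem:tree} gives full control over one tree, but we cannot prescribe the shape of the second tree in Lemma~\ref{lem:frame}, and this limits the cycles we can create. A natural next case is the following.

\begin{question}
Does Conjecture~\ref{conj:GL} hold for every outerplanar graph $H$?
\end{question}

\paragraph{The size of the dominating set.}
Each new leaf in Lemma~\ref{lem:tree} costs one exponentiation. In contrast, the bound of~\cite{CMPR} for their trees $H_{h,t}$ is linear in the number of vertices.

\begin{question}
For trees $H$, can the constant in Theorem~\ref{thm:dbs} be polynomial in $|V(H)|$?
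\end{question}

\paragraph{Decompositions.}
For forests, the theorems of~\cite{NSS,HJ} provide path decompositions, whereas ours provides separators only. A positive answer to the following question would strengthen all three results for excluded induced forest minors.

\begin{question}
For every forest $H$, does every $H$-induced-minor-free graph have a path decomposition in which each bag is dominated by $\Oh_H(1)$ vertices?
\end{question}

\end{document}
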